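\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\pf{\noindent{\it Proof:}~}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title{\bf Invariance principle and transience for balanced random walks from one resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Guo and Zeitouni on random walks in
elliptic balanced environments in $\Z^d$: the quenched invariance principle for
$d\ge2$ and transience for $d\ge3$, both for ergodic environments under a moment
condition and for i.i.d.\ environments. All four statements are deduced from one
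elementary estimate on the resolvent. The proof uses no periodization, no
percolation theory, and no mean value or Harnack inequality.
\end{abstract}

\section{Introduction}\label{SeIntro}
A random walk in a balanced environment is a martingale, so its scaling limit is
determined by how it divides its time among the sites. Since the walk is in
general not reversible, this has to be controlled by analytic estimates. Under
uniform ellipticity, Lawler \cite{La} obtained the quenched invariance principle
in this way, adapting the work of Papanicolaou and Varadhan \cite{PV} on
diffusions. His proof of transience for $d\ge3$, based on a Harnack inequality,
is presented in \cite{Ze}.

Guo and Zeitouni \cite{GZ} removed the assumption of uniform ellipticity. For the
invariance principle they periodize the environment and apply a discrete
Aleksandrov maximum principle, supplemented in the i.i.d.\ case by estimates on
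percolation clusters. For transience they prove a mean value inequality. In the
i.i.d.\ case they also introduce a walk with long jumps, for which they prove a
second maximum principle and a second mean value inequality. Later work treats
non-elliptic i.i.d.\ environments, where Berger and Deuschel \cite{BD} proved the
invariance principle and Berger and Criens \cite[Appendix A]{BC} derived
transience from the Harnack inequality of \cite{BCDG}, as well as time-dependent
environments \cite{DGR}. Ghosh \cite{Gh} gives another treatment of the ergodic
invariance principle of \cite{GZ}, through periodization and a discrete
Monge--Amp\`ere equation.

The purpose of this note is to show that a single inequality, with a short direct
proof, suffices for both main theorems of \cite{GZ}. Transience follows by
iterating the inequality, and the i.i.d.\ case follows by changing the weight that
appears in it.

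Here is the model. Let $d\ge2$, let $o$ be the origin of $\Z^d$, and let
$|\cdot|$ be the Euclidean norm. An \textit{environment} $\omega$ assigns to each
$x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on
$\{o,\pm e_1,\dots,\pm e_d\}$. We write $\Omega$ for the set of environments that
are \textit{balanced} and \textit{elliptic}, meaning that
\[
\omega(x,e_i)=\omega(x,-e_i)>0\qquad\text{for all $x\in\Z^d$ and $1\le i\le d$.}
\]
Let $P$ be a Borel probability measure on $\Omega$, with expectation $E$, which is
invariant and ergodic under the shifts
$(\theta^y\omega)(x,\cdot)=\omega(x+y,\cdot)$. It is \textit{i.i.d.} if the vectors
$\omega(x,\cdot)$ are independent. Under the \textit{quenched law} $P_\omega^x$, the
walk $\{X_n\}$ is the Markov chain started at $x$ with transition matrix
$\Pi(y,y+v)=\omega(y,v)$. The \textit{annealed law} is
$\mathbb{P}^o=EP_\omega^o$. The \textit{quenched invariance principle} is the
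following statement: there are constants $a_1,\dots,a_d>0$ such that, for
$P$-a.e.\ $\omega$, the linear interpolation of $k/n\mapsto X_k/\sqrt n$ converges
in law under $P_\omega^o$ to a Brownian motion with covariance
$\mathrm{diag}(a_1,\dots,a_d)$. Put
\[
\eps(x)=\Big[\prod_{i=1}^d\omega(x,e_i)\Big]^{1/d},\qquad
\xi(x)=\max_{1\le i\le d}\omega(x,e_i).
\]

\begin{theorem}\label{T1}
Let $P$ be an ergodic law on balanced elliptic environments.
\begin{enumerate}
\item[(i)] The condition $E\eps(o)^{-d}<\infty$ implies the quenched invariance
principle.
\item[(ii)] Let $d\ge3$, and suppose that $(1-\omega(o,o))/\eps(o)$ has a finite
moment of some order $q>2$. Then the walk is transient for $P$-a.e.\ $\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $P$ be an i.i.d.\ law on balanced elliptic environments.
\begin{enumerate}
\item[(i)] The condition $E\xi(o)^{-d}<\infty$ implies the quenched invariance
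principle.
\item[(ii)] In every dimension $d\ge3$ the walk is transient for
$P$-a.e.\ $\omega$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{GZ}. Parts (ii) are the same as
there. In parts (i), \cite{GZ} assumes respectively that $E\eps(o)^{-p}<\infty$ for
some $p>d$, and that $\xi(o)$ is bounded below by a positive constant. The weaker
hypotheses cost nothing in our proof. The endpoint $p=d$ is already known for
equations in the continuum \cite{AS} and for continuous-time walks \cite{DGR}.

The inequality behind the proof is \eqref{K} below, a weighted
$\ell^d\to\ell^\infty$ bound for the walk observed at a geometric time. With the
weight $\eps$ it is a lattice form of an estimate of Krylov \cite[Chapter 2]{Kr},
whose periodic version is central to \cite{La}, and we claim no novelty for it. We
prove it directly on $\Z^d$, counting slopes as in \cite{La,KT} but touching with
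paraboloids as in \cite{Ca,Sa,AS}. It yields an invariant measure for the
environment seen from the walk by uniform integrability. Huang and Ma
\cite[Section 2]{HM} use the same scheme for diffusions, with occupation measures
up to an exit time in place of our geometric times.

The main savings come from two other steps. The first is the proof of transience.
We iterate \eqref{K} over dyadic time scales, in the manner of Coulhon's
extrapolation lemma for semigroups \cite{Co}. That lemma needs a uniform bound on
$\ell^1$, which is not available here. However, stationarity gives such a bound
in the mean, even with the weight included, and this turns out to be enough.
(Averaging over translations is also an ingredient in \cite{Ze,GZ}.) The second is
Lemma \ref{Liid}, which shows that in an i.i.d.\ environment \eqref{K} holds with a
better weight, so that both parts of Theorem \ref{T2} follow from the arguments for
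Theorem \ref{T1}. Moving mass along monotone paths of likely steps is an idea from
\cite{GZ}, and weights built from paths are familiar for random conductances
\cite{MO}. We apply these ideas to the resolvent and follow just one path from each
site, so that cluster estimates are replaced by a geometric series.

Section \ref{SeRes} reduces the invariance principle to \eqref{K}. Sections
\ref{SeMP} and \ref{SePath} prove \eqref{K} with the weights needed for Theorems
\ref{T1}(i) and \ref{T2}(i). Sections \ref{SeTr} and \ref{SeTriid} deal with
transience. The only results quoted without proof are three textbook facts, stated
in Section \ref{SeRes}. We write $\norm{\cdot}_p$ for the norm of $\ell^p(\Z^d)$
with counting measure, and $E[Y;A]$ for $E[Y1_A]$.

\section{The walk at a geometric time}\label{SeRes}
For $t\ge1$, let $\tau_t$ be a geometric time of mean $t$, independent of the
environment and the walk:
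\[
\Pr\{\tau_t=n\}=\frac1{t+1}\Big(\frac t{t+1}\Big)^n,\qquad n\ge0.
\]
The \textit{resolvent} is the stochastic matrix
$R_t(x,y)=P_\omega^x\{X_{\tau_t}=y\}$, acting on functions by
$R_tf(x)=\sum_yR_t(x,y)f(y)$. From $R_t=\sum_n\Pr\{\tau_t=n\}\Pi^n$ we get
\begin{equation}\label{res}
(t+1)R_t=I+t\,\Pi R_t=I+t\,R_t\Pi .
\end{equation}

\begin{definition}
A \emph{weight} is a random field of the form $w(x)=W(\theta^x\omega)$, with
$W:\Omega\to(0,\infty)$ measurable. It is \emph{admissible} if, for
$P$-a.e.\ $\omega$,
\begin{equation}\label{K}
\norm{R_tf}_\infty\le t^{-1/2}\,\norm{f/w}_d
\qquad\text{for all $t\ge1$ and all $f:\Z^d\to[0,\infty)$.}
\end{equation}
\end{definition}

The environment seen from the walk, $\bar\omega(n)=\theta^{X_n}\omega$, is a Markov
chain on $\Omega$ with kernel $Mg(\omega)=\sum_v\omega(o,v)g(\theta^v\omega)$. We
shall use the following standard facts.
\begin{itemize}
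\item[(a)] (Dunford--Pettis.) If probability densities $\Phi_n$ with respect to $P$
satisfy $\sup_nE[\Phi_n;A]\to0$ as $P(A)\to0$, then a subsequence converges weakly
in $L^1(P)$.
\item[(b)] (Ergodic theorem; see \cite[Lecture 1]{BS}.) Let $Q$ be an invariant
probability measure for a Markov kernel $M$. Suppose that $Q(A)\in\{0,1\}$ whenever
$M1_A=1_A$ $Q$-a.e. Then, along the chain started from $Q$, the time averages of
any bounded measurable $g$ converge almost surely to $\int g\,dQ$.
\item[(c)] (Martingale invariance principle; see \cite[Theorem 7.1.4]{EK}.)
Consider a martingale in $\R^d$ started at $o$, with uniformly bounded increments.
If the Ces\`aro means of the conditional covariance matrices of its increments
converge almost surely to a constant matrix $\Sigma$, then its diffusively rescaled
linear interpolation converges in law to a Brownian motion with covariance $\Sigma$.
\end{itemize}

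\begin{proposition}\label{Pinv}
If there is an admissible weight with $Ew(o)^{-d}<\infty$, then the quenched
invariance principle holds.
\end{proposition}
\pf Let $Q_t$ be the law of $\bar\omega(\tau_t)$ when $\omega$ has law $P$ and
$X_0=o$. Fix a measurable $A\subset\Omega$ and $K\ge1$. The walk is a martingale
with steps of length at most one, so $E_\omega^o|X_{\tau_t}|^2\le t$ and
$P_\omega^o\{|X_{\tau_t}|>K\sqrt t\}\le K^{-2}$. Apply \eqref{K} to the indicator
of $\{y:|y|\le K\sqrt t,\ \theta^y\omega\in A\}$. The ball of radius $K\sqrt t$
contains at most $(3K\sqrt t)^d$ sites, so Jensen's inequality and stationarity give
\begin{align*}
Q_t(A)&\le K^{-2}+t^{-1/2}\,E\Big[\Big(\sum_{|y|\le K\sqrt t}
w(y)^{-d}1_A(\theta^y\omega)\Big)^{1/d}\Big]\\
&\le K^{-2}+3K\big(E[w(o)^{-d};A]\big)^{1/d}.
\end{align*}
Since $K$ is arbitrary, $\sup_tQ_t(A)\to0$ as $P(A)\to0$. In particular $Q_t\ll P$.
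By (a), there is a probability measure $Q\ll P$ such that, along a sequence
$t\to\infty$, we have $\int g\,dQ_t\to\int g\,dQ$ for every bounded measurable $g$.
As in \eqref{res}, $(t+1)Q_t=P+tQ_tM$. Dividing by $t$ and passing to the limit
gives $QM=Q$.

The rest of the argument is classical \cite{La,BS}. Suppose that $M1_A=1$ holds
$P$-a.e.\ on a set $A$. By ellipticity, $1_A\le1_A\circ\theta^{e_i}$ holds
$P$-a.e.\ for each $i$. The two sides have the same mean, so they are a.e.\ equal,
and $P(A)\in\{0,1\}$ by ergodicity. This observation applies to $A=\{dQ/dP>0\}$,
because $\int M1_A\,dQ=Q(A)=1$. Hence $Q$ is equivalent to $P$. The same
observation then verifies the hypothesis of (b). Thus, for $P$-a.e.\ $\omega$ and
$P_\omega^o$-almost surely,
\[
\frac1n\sum_{k<n}2\omega(X_k,e_i)\longrightarrow a_i:=\int2\omega(o,e_i)\,dQ>0,
\qquad 1\le i\le d.
\]
The conditional covariance of $X_{k+1}-X_k$ is the diagonal matrix with entries
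$2\omega(X_k,e_i)$, so (c) applies. \qed

\section{A maximum principle on $\Z^d$ and proof of Theorem \ref{T1}(i)}\label{SeMP}
This section is deterministic. Let $L=\Pi-I$. Since $\omega$ is balanced,
\[
Lv(x)=\sum_{i=1}^d\omega(x,e_i)\,[v(x+e_i)+v(x-e_i)-2v(x)],
\]
and in particular $L|x|^2=1-\omega(x,o)\le1$.

\begin{theorem}\label{MP}
For every $\omega\in\Omega$, inequality \eqref{K} holds with $w=\eps$.
\end{theorem}
\pf By monotone convergence we may assume that $f$ has finite, nonempty support.
Let $u=R_tf$, so that $u-tLu=f$ by \eqref{res}. Since
$0\le u(x)\le\norm f_\infty\Pr\{\tau_t\ge\mathrm{dist}(x,\mathrm{supp}f)\}$, the
function $u$ vanishes at infinity and attains its maximum $m>0$. Translating
$\omega$ and $f$, we may assume that $u(o)=m$. Set
\[
v(x)=u(x)-\frac m{2t}|x|^2 .
\]
Take $s\in\R^d$ with $|s|\le m/\sqrt t$. The function $z\mapsto v(z)-s\cdot z$
tends to $-\infty$ at infinity, so it attains its maximum over $\Z^d$ at some site
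$x$. Call any site obtained in this way a \textit{contact point}.

Comparing $x$ with $o$, we find
\[
u(x)\ge m+\frac m{2t}|x|^2+s\cdot x\ge m-\frac{t|s|^2}{2m}\ge\frac m2,
\]
and therefore
\begin{equation}\label{contact}
-Lv(x)\le\frac{f(x)-u(x)}t+\frac m{2t}\le\frac{f(x)}t .
\end{equation}
Comparing $x$ with its neighbors, we find that $s$ belongs to the box
\[
J(x)=\prod_{i=1}^d\big[\,v(x+e_i)-v(x),\ v(x)-v(x-e_i)\,\big].
\]
The side lengths $D_i\ge0$ of this box satisfy $\sum_i\omega(x,e_i)D_i=-Lv(x)$. By
the arithmetic--geometric mean inequality and \eqref{contact},
\[
\mathrm{vol}\,J(x)=\eps(x)^{-d}\prod_{i=1}^d\omega(x,e_i)D_i
\le\Big(\frac{f(x)}{d\,t\,\eps(x)}\Big)^d .
\]
The boxes of the contact points cover the ball $\{|s|\le m/\sqrt t\}$, which
contains a cube of side $m/(d\sqrt t)$. Comparing volumes,
\[
\Big(\frac m{d\sqrt t}\Big)^d\le\sum_{x\in\Z^d}
\Big(\frac{f(x)}{d\,t\,\eps(x)}\Big)^d,
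\]
that is, $m\le t^{-1/2}\norm{f/\eps}_d$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{T1}(i):} The weight $\eps$ is admissible by
Theorem \ref{MP}, so Proposition \ref{Pinv} applies. \qed

\section{A change of weight and proof of Theorem \ref{T2}(i)}\label{SePath}
Theorem \ref{MP} says little about the mass that $R_t$ gives to a site where $\eps$
is small. But the walk carries a definite fraction of this mass along its likeliest
steps, and in an i.i.d.\ environment these steps soon reach a site where $\eps$ is
not small.

\begin{lemma}\label{Liid}
If $P$ is i.i.d.\ and $E\xi(o)^{-d}<\infty$, then there is an admissible weight
with $Ew(o)^{-d}<\infty$.
\end{lemma}
\pf Since $\eps(o)>0$, dominated convergence provides $\delta>0$ such that
\[
\rho:=E\big[(4d/\xi(o))^d;\ \eps(o)<\delta\big]<1 .
\]
Let $Tx=x+e_i$, where $i$ is the first index with $\omega(x,e_i)=\xi(x)$, and define
\[
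N(x)=\inf\{n\ge0:\eps(T^nx)\ge\delta\},\qquad
w(x)=\frac\delta2\prod_{0\le j<N(x)}\frac{\xi(T^jx)}{4d}.
\]
The coordinates of $T^jo$ add up to $j$. On the other hand, the site $T^jo$ and the
vectors $\omega(T^io,\cdot)$, $i<j$, are determined by the environment in the
half-space $\{x_1+\dots+x_d<j\}$. Hence the vectors $\omega(T^jo,\cdot)$, $j\ge0$,
are independent copies of $\omega(o,\cdot)$. (The coordinate sum is used in a
similar way in \cite[Section 2]{BD}.) As $P\{\eps(o)<\delta\}\le\rho<1$, almost
surely $N(x)$ is finite for all $x$. On the exceptional shift-invariant null set we
put $w\equiv1$. Then $w$ is a weight, and summing over the values of $N(o)$ gives
\[
Ew(o)^{-d}=(2/\delta)^d\sum_{n\ge0}\rho^n\,P\{\eps(o)\ge\delta\}<\infty .
\]

To prove admissibility, fix $t\ge1$ and $z\in\Z^d$, and write $r(x)=R_t(z,x)$ and
$\beta=d/(d-1)$. By the duality of $\ell^d$ and $\ell^\beta$, Theorem \ref{MP} says
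that $\norm{\eps r}_\beta\le t^{-1/2}$, and we need the same bound for
$\norm{wr}_\beta$. By \eqref{res}, $(t+1)R_t\ge tR_t\Pi$ entrywise, so
\[
r(Tx)\ge\tfrac12\,\xi(x)\,r(x)\qquad\text{for all }x.
\]
If $N(x)=n$, then $n$ applications of this inequality, together with
$\eps(T^nx)\ge\delta$, give
\[
w(x)r(x)\le\tfrac12(2d)^{-n}\,(\eps r)(T^nx).
\]
Every site has at most $d$ preimages under $T$, so
$\norm{h\circ T}_\beta\le d\norm h_\beta$ for every function $h$. Consequently
\[
\norm{wr}_\beta\le\frac12\sum_{n\ge0}(2d)^{-n}\norm{(\eps r)\circ T^n}_\beta
\le\norm{\eps r}_\beta\le t^{-1/2},
\]
as required. \qed

\medskip
\noindent{\it Proof of Theorem \ref{T2}(i):} Combine Lemma \ref{Liid} with
Proposition \ref{Pinv}. \qed

\section{Transience in the ergodic case}\label{SeTr}
One application of \eqref{K} bounds the probability of being at $o$ at time
$\tau_t$ by a multiple of $t^{-1/2}$. Applying it once on each dyadic scale raises
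the exponent from $1/2$ to $q/2$, provided $1/w$ has a moment of order $q\le d$.

\begin{proposition}\label{Ptr}
Let $1<q\le d$, and let $w$ be an admissible weight with
$\mu:=Ew(o)^{-q}<\infty$. Then there is a constant $C=C(q,\mu)$ such that
\begin{equation}\label{block}
\sum_{2^{k+1}\le n<2^{k+2}}\mathbb{P}^o\{X_n=o\}\le C\,2^{k(1-q/2)},\qquad k\ge1.
\end{equation}
If $q>2$, the walk is transient for $P$-a.e.\ $\omega$.
\end{proposition}
\pf Let $S_0=0$ and $S_k=\tau_2+\tau_4+\dots+\tau_{2^k}$, with independent summands,
and put
\[
f_k(x)=P_\omega^x\{X_{S_k}=o\}.
\]
By the Markov property, $f_k=R_{2^k}f_{k-1}$. Since
$f_k(x)=P^o_{\theta^x\omega}\{X_{S_k}=-x\}$, stationarity gives
\begin{equation}\label{mass}
E\sum_xw(x)^{-q}f_k(x)=\sum_xE\big[w(o)^{-q}P_\omega^o\{X_{S_k}=-x\}\big]=\mu .
\end{equation}
By \eqref{K} and the inequality $\norm{\cdot}_d\le\norm{\cdot}_q$,
\[
\norm{f_k}_\infty\le2^{-k/2}\norm{f_{k-1}/w}_q
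\le2^{-k/2}\,\norm{f_{k-1}}_\infty^{1-1/q}
\Big(\sum_xw(x)^{-q}f_{k-1}(x)\Big)^{1/q}.
\]
Taking expectations and using H\"older's inequality and \eqref{mass}, we obtain
\[
E\norm{f_k}_\infty\le2^{-k/2}\mu^{1/q}\big(E\norm{f_{k-1}}_\infty\big)^{1-1/q}.
\]
Thus $b_k=2^{kq/2}E\norm{f_k}_\infty$ satisfies $b_k\le B^{1/q}b_{k-1}^{1-1/q}$,
where $B=\max\{1,2^{q(q-1)/2}\mu\}$. As $b_0=1$, induction gives $b_k\le B$ for all
$k$. In particular,
\begin{equation}\label{diag}
\sum_{n\ge0}\Pr\{S_k=n\}\,\mathbb{P}^o\{X_n=o\}=Ef_k(o)\le B\,2^{-kq/2}.
\end{equation}

Now let $2^{k+1}\le n<2^{k+2}$. The mean of $S_{k-1}$ is less than $2^k$, so
$\Pr\{S_{k-1}\le n\}\ge1/2$. For $0\le j\le n$,
\[
\Pr\{\tau_{2^k}=j\}=(2^k+1)^{-1}(1+2^{-k})^{-j}\ge e^{-4}\,2^{-k-1}.
\]
Hence $\Pr\{S_k=n\}\ge e^{-4}2^{-k-2}$, and \eqref{diag} yields \eqref{block} with
$C=4e^4B$.

If $q>2$, summing \eqref{block} over $k$ shows that $\sum_nP_\omega^o\{X_n=o\}$ has
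finite mean, and so is finite for $P$-a.e.\ $\omega$. The walk is irreducible by
ellipticity, and therefore transient. \qed

\medskip
\noindent{\it Proof of Theorem \ref{T1}(ii):} As in \cite{GZ}, we first remove the
holding times. Observed only when it moves, the walk in $\omega$ is the walk in the
environment $\tilde\omega\in\Omega$ given by
\begin{equation}\label{jump}
\tilde\omega(x,o)=0,\qquad
\tilde\omega(x,\pm e_i)=\frac{\omega(x,e_i)}{1-\omega(x,o)}.
\end{equation}
All holding times are finite, so one walk is transient if and only if the other is.
The law of $\tilde\omega$ is stationary and ergodic. By Theorem \ref{MP}, the weight
$\tilde\eps(x)=\eps(x)/(1-\omega(x,o))$ is admissible for it. By hypothesis,
$1/\tilde\eps(o)$ has a finite moment of order $\min\{q,d\}>2$, so Proposition
\ref{Ptr} applies. \qed

\section{Transience in the i.i.d.\ case}\label{SeTriid}
\noindent{\it Proof of Theorem \ref{T2}(ii):} The environment $\tilde\omega$ of
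\eqref{jump} is i.i.d.\ and satisfies $\max_i\tilde\omega(o,e_i)\ge1/(2d)$. By
Lemma \ref{Liid} it has an admissible weight with $Ew(o)^{-d}<\infty$. Proposition
\ref{Ptr} with $q=d\ge3$ shows that the walk in $\tilde\omega$, and hence the walk
in $\omega$, is almost surely transient. \qed

\section{Concluding remark}
The argument also gives a rate. Under the hypothesis of Theorem \ref{T1}(i) or of
Theorem \ref{T2}(i), the bound \eqref{block} holds with $q=d$. Averaged over dyadic
blocks, the annealed return probabilities are then $O(n^{-d/2})$, as for simple
random walk. On the other hand, we used ellipticity to obtain $\rho<1$ in Lemma
\ref{Liid} and to show that $Q$ is ergodic and equivalent to $P$, so the proof does
not recover the non-elliptic theorem of \cite{BD}.

\end{document}
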